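\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}

\begin{document}

\title[Transition densities of subordinators]
{A short proof of the Cho--Kim estimates on transition densities of subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the two-sided estimates of Cho and Kim
for the transition densities of subordinators whose L\'evy densities decay in mixed
polynomial orders. A minimum principle for Steutel's convolution equation replaces
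the saddle point analysis, the compactness argument and the chaining argument of the
original proof. Small and large times are treated together. The proof also shows that
the right tail is comparable to the sum of a jump term and a Gaussian term.
\end{abstract}

\maketitle

\section{Introduction and Main results}

The transition density of a jump process is rarely available in closed form, so one
looks for two-sided bounds in terms of the jump intensity. For symmetric processes
with jumping kernels of mixed polynomial growth, such bounds are given in \cite{BKKL}.
This paper concerns their analogue for subordinators.

Let $S=(S_t)_{t\ge0}$ be a driftless subordinator with L\'evy density $\nu$, so that
$$
\E e^{-\lambda S_t}=e^{-t\phi(\lambda)},\qquad
\phi(\lambda)=\int_0^\infty(1-e^{-\lambda s})\nu(s)\,ds .
$$
We write $p(t,\cdot)$ for the continuous density of $S_t$. Its existence at the times
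considered below will come out of the proof.

Jain and Pruitt \cite{JP} estimated the lower tail probabilities of $S_t$. Two-sided
bounds on $p(t,x)$ for scaling indices in $(0,1)$ were obtained by Chen, Kim, Kumagai
and Wang \cite{CKKW} and by Grzywny, Le\.zaj and Trojan \cite{GLT}. The saddle point
method of \cite{GLT} was carried over to spectrally positive processes in \cite{Le}.
Cho and Kim \cite{CK} allowed arbitrarily large upper indices and, for large times,
Laplace exponents that vary slowly at infinity. Our purpose is to give a simpler proof
of their main results, \cite[Theorems 1.3 and 1.4, Corollary 1.5]{CK}.

The hypotheses are those of \cite{CK}. In them, $c$ and $C$ are positive constants.

\medskip
\noindent{\bf (E)} $\liminf_{s\to0}s\nu(s)=1/T_0$ for some $T_0\in[0,\infty)$, where $1/0=\infty$.

\medskip
\noindent{\bf (S)} For some $R_1\in(0,\infty]$ and $\alpha_2\ge\alpha_1>0$, the function
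$\nu$ is bounded on $[R_1,\infty)$ and
\begin{equation}\label{S}
c(u/s)^{1+\alpha_1}\le \nu(s)/\nu(u)\le C(u/s)^{1+\alpha_2},\qquad 0<s\le u<R_1 .
\end{equation}

\noindent{\bf (S-3*)} With the same $R_1$, we have $\sup_{u\ge s}\nu(u)\le C\nu(s)$ and
$\nu(s)\le C\nu(2s)$ for $s\ge R_1/2$.

\medskip
\noindent{\bf (L)} For some $R_2,R_3,\eta\in(0,\infty)$ and $\alpha_4\ge\alpha_3>0$,
\begin{gather}
c(u/s)^{1+\alpha_3}\le \nu(s)/\nu(u)\le C(u/s)^{1+\alpha_4},\qquad R_2\le s\le u,\label{L}\\
\nu(u)\le C(u/s)^{\eta}\nu(s),\qquad 0<s\le u<R_3.\label{L3}
\end{gather}

\noindent{\bf (G)} The bounds \eqref{S} hold with $R_1=\infty$.

\medskip
Since {\bf (S)} implies {\bf (E)} with $T_0=0$, we may assume {\bf (E)} throughout.
As in \cite{JP,CK}, put
$$
H(\lambda):=\phi(\lambda)-\lambda\phi'(\lambda),\qquad
b(t):=\phi'(H^{-1}(1/t)),\qquad w(s):=\int_s^\infty\nu(u)\,du,
$$
and $\sigma:=(\phi')^{-1}(x/t)$ for $0<x\le tb(t)$. The estimates involve two lengths,
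$$
r=r_t:=\frac1{H^{-1}(1/t)},\qquad \rho=\rho_t:=w^{-1}(2e/t).
$$
If $w$ is not injective, any solution of $tw(\rho)=2e$ may be used. Both lengths increase
with $t$, and $\rho<r$ by \eqref{Hh} below. Let
$$
D(t):=\max_{\rho\le s\le r}tsH(1/s),\qquad
\theta(t,y):=\begin{cases}
r,&0\le y<r,\\
\min\{s\in[\rho,r]:tsH(1/s)=y\},&r\le y\le D(t),\\
\rho,&y>D(t).
\end{cases}
$$
Taking $s=r$ shows that $D(t)\ge r$.

\begin{thm}\label{t:small}
Assume {\bf (S)} and fix $T>0$. The following estimates hold uniformly in $t\in(0,T]$.

\noindent{\rm (1)} For $x\in(0,tb(t)]$,
\begin{equation}\label{left1}
p(t,x)\asymp\frac{e^{-tH(\sigma)}}{\sqrt{t|\phi''(\sigma)|}}
\end{equation}
and
\begin{equation}\label{left2}
cr^{-1}e^{-2tH(\sigma)}\le p(t,x)\le Cr^{-1}e^{-tH(\sigma)/2}.
\end{equation}

\noindent{\rm (2)} For $y\in[0,R_1/2)$, with $\theta=\theta(t,y/(8e^2))$,
\begin{equation}\label{right}
\frac cr\min\big\{1,\ rt\nu(y)+e^{-Cy/\theta}\big\}\le p(t,tb(t)+y)
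\le\frac Cr\min\big\{1,\ rt\nu(y)+e^{-y/(8\theta)}\big\}.
\end{equation}
For $y\in(D(t),R_1/2)$,
\begin{equation}\label{pure}
p(t,tb(t)+y)\asymp t\nu(y).
\end{equation}
Under {\bf (S-3*)}, the restriction $y<R_1/2$ can be dropped in \eqref{right} and \eqref{pure}.
\end{thm}

\begin{thm}\label{t:large}
Assume {\bf (E)} and {\bf (L)}, and fix $T>12(3+\eta)T_0$. Uniformly in $t\in[T,\infty)$,
we have \eqref{left1} for $x\in(0,tb(t)]$, \eqref{left2} for $x\in[tb(T),tb(t)]$,
\eqref{right} for $y\ge0$, and \eqref{pure} for all $y>D(t)$ with $y\ge R_2$.
\end{thm}

\begin{cor}\label{c:global}
Under {\bf (G)}, the estimates of Theorem \ref{t:small} are uniform in $t\in(0,\infty)$.
\end{cor}

\begin{remark}\label{r:range}
If $T\ge1/H(1/R_2)$, then $D(t)\ge r\ge R_2$ for $t\ge T$, and the requirement $y\ge R_2$
is automatic. Thus Theorem \ref{t:large} gives \cite[Theorem 1.4(1)]{CK}, with an explicit
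starting time. If $T_0=0$, then every $T>0$ is allowed, which gives
\cite[Theorem 1.4(2)]{CK} with one necessary correction. That statement also asserts
\eqref{pure} for $D(t)<y<R_2$, where it can fail. Section \ref{s:ex} gives a counterexample
and proves \eqref{pure} in this range whenever it is true.
\end{remark}

Our proof shows in addition that the function $\theta$ can be removed from the estimates.

\begin{cor}\label{c:gauss}
For all $t$ and $y$ for which \eqref{right} is asserted above,
$$
\frac cr\min\big\{1,\ rt\nu(y)+e^{-Cy^2/r^2}\big\}\le p(t,tb(t)+y)
\le\frac Cr\min\big\{1,\ rt\nu(y)+e^{-cy^2/r^2}\big\}.
$$
\end{cor}

A Gaussian term plus a jump term is the familiar shape of large deviation estimates for
heavy-tailed random walks; see \cite{Na,BBY}. For particular subordinators it appears in
\cite[Section 4]{CK}.

The proof in \cite{CK} obtains its lower bounds in stages. Far to the left, it uses saddle
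point asymptotics, quoted from \cite{GLT} for small times and proved separately for large
times. Near $tb(t)$, it passes to weak limits and identifies their supports. The exponential
term on the right then comes from chaining. We replace these three arguments by
Proposition \ref{p:key}. It says that a nonnegative infinitely divisible law whose
characteristic function decays like $|\xi|^{-3}$ satisfies a Gaussian lower bound from its
mean onwards. We apply it to exponential tilts of $S_t$. The bound at the mean gives
\eqref{left1}, and the bound beyond the mean gives the other two lower estimates.
The exact asymptotics in \cite[Corollary 3.3]{CK} are not needed, and we do not reprove them.

Several ingredients are borrowed. Exponential tilting goes back to Esscher and Cram\'er,
and it underlies \cite{JP,GLT,CK}. Equation \eqref{steutel} is Steutel's \cite{St}; see
\cite[Section 11]{AGK} for its meaning in terms of size bias and \cite{AB} for related tail
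bounds. Our minimum principle is a weighted form of the classical first-zero argument for
the positivity of Dickman's function. Lemmas \ref{l:nu} and \ref{l:V} are standard scaling
facts with counterparts in \cite{CK}, and Lemma \ref{l:fourier} begins as
\cite[Lemma 3.1]{GLT} does. On the right tail we separate small and large jumps as in
\cite{KS,CK}, and we tilt the truncated law as is usual for random walks (see \cite{BBY}).
No estimate from these works is used without proof.

\medskip
{\bf Notations}: The letters $c,C$ denote positive constants that may change at each
occurrence. Unless stated otherwise, they depend only on $\nu$, the constants in the
hypotheses, and $T$. We write $f\asymp g$ if $cg\le f\le Cg$, and use $\wedge,\vee$ for
minimum and maximum. At $y=0$, the minima in \eqref{right} and Corollary \ref{c:gauss}
are read as $1$.

\section{Auxiliary functions and a Fourier estimate}

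We use the truncated second moment and Pruitt's function \cite{Pr},
$$
V(s):=\int_0^su^2\nu(u)\,du,\qquad
h(s):=\int_0^\infty\Big(1\wedge\frac{u^2}{s^2}\Big)\nu(u)\,du=\frac{V(s)}{s^2}+w(s).
$$
We have $H(\lambda)=\int_0^\infty g(\lambda u)\nu(u)\,du$ with $g(u)=\int_0^uze^{-z}dz$.
The function $g$ increases, $g(u)/u^2$ decreases, and $g(1)>1/4$. Hence
$\frac14(1\wedge u^2)\le g(u)\le1\wedge u^2$, and
\begin{equation}\label{Hh}
H(1/s)\le h(s)\le4H(1/s),\qquad s\mapsto s^2H(1/s)\ \text{ is increasing}.
\end{equation}
In particular $1\le th(r)\le4$. So $tw(r)<2e$, which gives $\rho<r$.

To prove Theorem \ref{t:small}, Theorem \ref{t:large} and Corollary \ref{c:global} together,
we fix a set $J$ of times, a set $\Lambda$ of scales, a set $Y$ of jump sizes and two numbers
$R_0,\beta$ according to the following table.
$$
\begin{array}{c|ccccc}
\text{Setting}&J&\Lambda&Y&R_0&\beta\\ \hline
\textbf{(S)}&(0,T]&(0,r_T]&(0,R_1/2)&0&2\\
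\textbf{(L)}&[T,\infty)&[\delta,\infty)&[R_2,\infty)&R_2&3+\eta\\
\textbf{(G)}&(0,\infty)&(0,\infty)&(0,\infty)&0&2
\end{array}
$$
If {\bf (S-3*)} is assumed, we take $Y=(0,\infty)$ in the first row. In settings {\bf (S)}
and {\bf (G)} we put $\delta=0$. In setting {\bf (L)}, condition {\bf (E)} and the inequality
$T>12\beta T_0$ let us choose $0<\delta<R_3\wedge\rho_T$ with
\begin{equation}\label{delta}
s\nu(s)\ge12\beta/T,\qquad 0<s\le\delta.
\end{equation}
From now on $t\in J$. In every setting,
\begin{equation}\label{scales}
[\rho,r]\subset\Lambda\qquad\text{and}\qquad R_0\le C\rho .
\end{equation}

\begin{lemma}\label{l:nu}
{\rm (1)} There is $\gamma>0$ such that, for $y\in Y$ and positive $u\ge R_0$,
$$
\nu(u)\le C(1+y/u)^\gamma\nu(y),\qquad\text{and}\qquad \nu(u)\ge c\nu(y)\ \text{ if }u\le2y.
$$

\noindent{\rm (2)} For $s\in\Lambda\cap Y$, we have $w(s)\le Cs\nu(s)$.

\noindent{\rm (3)} For $y\in Y$ with $y\ge r$, we have $ce^{-y/(64\rho)}\le rt\nu(y)\le C$.
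\end{lemma}

\begin{proof}
(1) Suppose first that $u\ge y$. We claim that $\nu(u)\le C\nu(y)$, and that
$\nu(u)\ge c\nu(y)$ if $u\le2y$. This is immediate from \eqref{S} or \eqref{L}, except in
setting {\bf (S)} with $R_1<\infty$. There, for $y<R_1/2$, we also use that $\nu$ is bounded
above on $[R_1,\infty)$ and bounded away from zero on $(0,R_1/2)$. For $y\ge R_1/2$ we use
{\bf (S-3*)}. If $u<y$, then $[u,y]\subset Y$. The first claim gives $\nu(y)\le C\nu(u)$,
and iterating the second gives $\nu(u)\le C(y/u)^\gamma\nu(y)$.

(2) Integrate in $u$ the upper bound on $\nu(u)$ given by \eqref{S} or \eqref{L}. In setting
{\bf (S)} with $R_1<\infty$, this yields only $w(s)\le Cs\nu(s)+w(R_1)$. That suffices,
because $s\nu(s)\ge c$ on $\Lambda\cap Y$ by \eqref{S} and (1).

(3) By (1), $r\nu(y)\le C\int_y^{2y}\nu(u)\,du\le Cw(r)\le C/t$. Next let $u=\rho\vee R_0$.
Then $u\in\Lambda\cap Y$ and $u\le Cr$. Also $tw(u)$ either equals $2e$ or is at least
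$Tw(R_2)$. By (2) and (1),
$$
c\le tw(u)\le Crt\nu(u)\le C(1+y/\rho)^\gamma rt\nu(y)\le Ce^{y/(64\rho)}rt\nu(y).\qedhere
$$
\end{proof}

\begin{lemma}\label{l:V}
{\rm (1)} For $s\in\Lambda$, we have $V(s)\asymp s^2h(s)$. In particular $tV(r)\asymp r^2$.

\noindent{\rm (2)} There is $\alpha>0$ such that $s^\alpha h(s)$ is non-increasing on $\Lambda$.

\noindent{\rm (3)} For $0<s\le r$ and $u\ge s$, we have $V(u)\le C(u/s)^\beta V(s)$ and
$|\phi''(1/s)|\asymp V(s)$.
\end{lemma}

\begin{proof}
(1) If $s\in\Lambda\cap Y$ and $s\ge2R_0$, Lemma \ref{l:nu} gives
$V(s)\ge\int_{s/2}^su^2\nu(u)\,du\ge cs^3\nu(s)\ge cs^2w(s)$. The rest of $\Lambda$ lies in a
compact subset of $(0,\infty)$, where $V$ and $h$ are continuous and positive.

(2) By (1), $-sh'(s)=2s^{-2}V(s)\ge\alpha h(s)$ on $\Lambda$ for some $\alpha>0$.

(3) If $s\in\Lambda$, then $V(u)\le u^2h(u)\le u^2h(s)\le C(u/s)^2V(s)$. Otherwise we are in
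setting {\bf (L)} and $s<\delta$. For $u\le\delta$, \eqref{L3} gives
$$
V(u)=(u/s)^3\int_0^sz^2\nu(uz/s)\,dz\le C(u/s)^{\beta}V(s).
$$
For $u>\delta$, combine the bounds for the pairs $(s,\delta)$ and $(\delta,u)$. The last
assertion now follows from the identity $|\phi''(1/s)|=\int_0^\infty e^{-z}V(sz)\,dz$.
\end{proof}

The next lemma is the only Fourier estimate we need.

\begin{lemma}\label{l:fourier}
Let $\Psi_a(\xi):=t\int_0^a(1-\cos\xi s)\nu(s)\,ds$. For $0<a\le r$ and $\xi\ne0$,
$$
e^{-\Psi_a(\xi)/e}\le C\big(tV(a)\xi^2\big)^{-3/2}.
$$
\end{lemma}

\begin{proof}
We may take $\xi>0$. Write $\Psi=\Psi_a(\xi)$. Since $1-\cos u\ge u^2/3$ on $[0,1]$,
\begin{equation}\label{cos}
\Psi\ge\tfrac13t\xi^2V(a\wedge\xi^{-1}).
\end{equation}
This settles the case $a\xi\le1$. Suppose that $a\xi>1$, and let $\ell$ be the point of
$[1/\xi,a]$ closest to $\delta$. We claim that
\begin{equation}\label{two}
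\ell\xi\le Ce^{\Psi/(12\beta)}\qquad\text{and}\qquad a/\ell\le Ce^{\Psi/(12\beta)}.
\end{equation}

For the first bound we may assume $\ell>1/\xi$. Then $\ell\le\delta$, so we are in setting
{\bf (L)}, and \eqref{delta} gives
$$
\Psi\ge12\beta\int_1^{\ell\xi}\frac{1-\cos u}{u}\,du\ge12\beta\big(\log(\ell\xi)-2\big).
$$
For the second we may assume $\ell<a$. Then $\ell=\delta\vee\xi^{-1}$ and $\ell,a\in\Lambda$.
Moreover $\xi^2V(1/\xi)\ge ch(\ell)$. Indeed, this is Lemma \ref{l:V}(1) if $\ell=1/\xi$, and
otherwise \eqref{delta} gives $\xi^2V(1/\xi)\ge6\beta/T\ge ch(\delta)$. By \eqref{cos},
Lemma \ref{l:V}(2) and $th(a)\ge1$, we get $\Psi\ge cth(\ell)\ge c(a/\ell)^\alpha$.
This proves \eqref{two}.

Now Lemma \ref{l:V}(3), \eqref{cos} and \eqref{two} yield
$tV(a)\xi^2\le C(a\xi)^\beta\Psi\le C\Psi e^{\Psi/6}$. Raise this to the power $3/2$ and
use $1/4<1/e$.
\end{proof}

\section{Proofs of the main results}

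\subsection{A minimum principle and estimates on the left tail}

The following proposition involves no scaling assumption.

\begin{prop}\label{p:key}
Let $X\ge0$ satisfy $\E e^{-\lambda X}=\exp(-\int_0^\infty(1-e^{-\lambda s})\mu(s)\,ds)$, where
$\mu\ge0$. Suppose that its mean $m=\int_0^\infty s\mu(s)\,ds$ and variance
$v^2=\int_0^\infty s^2\mu(s)\,ds$ are finite and positive, and that
\begin{equation}\label{decay}
|\E e^{i\xi X}|\le A(v|\xi|)^{-3},\qquad\xi\ne0.
\end{equation}
Then $X$ has a continuous density $f$ on $\R$ and, with constants depending only on $A$,
$$
\sup f\le\frac Cv,\qquad f(m+y)\ge\frac cv\,e^{-Cy^2/v^2}\quad\text{for all }y\ge0.
$$
\end{prop}

\begin{proof}
Replacing $X$ by $X/v$, we assume $v=1$. By Fourier inversion, $X$ has a density
$f\in C^1(\R)$ with $f\le B$ and $|f'|\le B$, where $B=B(A)\ge1$. Put $N=32B$ and $\eps=N^{-4}$.

\smallskip
\noindent\textit{Step 1: an interval to the left of $m$ on which $f$ is not small.}
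Since $f\le B$, we have $\P(|X-m|>1/(4B))\ge1/2$. Therefore
$$
\int_0^\infty uf(m-u)\,du=\tfrac12\E|X-m|\ge\frac1{16B}=\frac2N .
$$
The range $u>N$ contributes at most $1/N$, because the variance is $1$. So
$f(x_0)\ge2N^{-3}$ for some $x_0\in[m-N,m]$. As $|f'|\le B$,
\begin{equation}\label{seed}
f\ge N^{-3}\quad\text{on }[x_0-\eps,x_0].
\end{equation}

\noindent\textit{Step 2: jumps smaller than $\eps$ carry a fixed part of the variance.}
Let $\kappa=\int_0^\eps s^2\mu(s)\,ds$. By \eqref{decay}, for $\xi>0$,
$$
\log(\xi^3/A)\le\int_0^\infty(1-\cos\xi s)\mu(s)\,ds\le\tfrac12\kappa\xi^2+2\eps^{-2}.
$$
Choose $\xi$ so that the left side equals $1+2\eps^{-2}$. This gives $\kappa\ge c(A)>0$.

\smallskip
\noindent\textit{Step 3: the minimum principle.} We use the equation
\begin{equation}\label{steutel}
xf(x)=\int_0^\infty f(x-s)\,s\mu(s)\,ds,\qquad x\in\R .
\end{equation}
It holds because both sides are continuous, vanish for $x<0$, and have Laplace transform
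$-\frac{d}{d\lambda}\E e^{-\lambda X}$. Fix $y\ge0$ and put $K=(y+1/\eps)/\kappa$. Since
$e^{Ks}\ge1+Ks$ and $\int_\eps^\infty s\mu(s)\,ds\le1/\eps$,
$$
\int_0^\eps e^{Ks}s\mu(s)\,ds\ge m-1/\eps+K\kappa=m+y .
$$
Let $F(x)=e^{Kx}f(x)$, and let $z$ be the leftmost point at which $F$ attains its minimum over
$[x_0-\eps,m+y]$. If $z>x_0$, then $F(z-s)>F(z)$ for $0<s\le\eps$, and \eqref{steutel} gives
$$
zF(z)\ge\int_0^\eps F(z-s)e^{Ks}s\mu(s)\,ds>F(z)\int_0^\eps e^{Ks}s\mu(s)\,ds\ge(m+y)F(z).
$$
This is impossible, as $z\le m+y$ and $F(z)\ge0$. Hence $z\in[x_0-\eps,x_0]$. By \eqref{seed},
$$
f(m+y)\ge e^{-K(m+y-z)}f(z)\ge N^{-3}e^{-K(y+N+\eps)}\ge ce^{-Cy^2}.\qedhere
$$
\end{proof}

\begin{cor}\label{c:left}
The variable $S_t$ has a continuous density, and \eqref{left1} holds for $x\in(0,tb(t)]$.
If moreover $1/\sigma\in\Lambda$, then \eqref{left2} holds. Finally,
\begin{equation}\label{gausslow}
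p(t,tb(t)+y)\ge cr^{-1}e^{-Cy^2/r^2}\qquad\text{for all }y\ge0.
\end{equation}
\end{cor}

\begin{proof}
Let $x\in(0,tb(t)]$ and $a=1/\sigma$, so that $a\le r$. Let $X$ have the law
$e^{t\phi(\sigma)-\sigma z}\P(S_t\in dz)$. Its L\'evy density is $\mu(s)=te^{-\sigma s}\nu(s)$
and its mean is $t\phi'(\sigma)=x$. Its variance is $v^2=t|\phi''(\sigma)|\asymp tV(a)$, by
Lemma \ref{l:V}(3). Since $\mu\ge t\nu/e$ on $(0,a]$, Lemma \ref{l:fourier} gives
$$
|\E e^{i\xi X}|\le e^{-\Psi_a(\xi)/e}\le C(v|\xi|)^{-3}.
$$
So Proposition \ref{p:key} applies. In terms of the density $f$ of $X$, the density of $S_t$ is
$$
p(t,x+y)=e^{-tH(\sigma)+\sigma y}f(x+y),\qquad y\in\R .
$$
Taking $y=0$ gives \eqref{left1}. Taking $x=tb(t)$, for which $tH(\sigma)=1$ and $v\asymp r$,
gives \eqref{gausslow}.

Suppose that $a\in\Lambda$, and put $n=tH(\sigma)\ge1$. By Lemma \ref{l:V} and \eqref{Hh},
$v\asymp a\sqrt n$ and $1\le r/a\le(4n)^{1/\alpha}$. Thus $ce^{-n}\le r/v\le Ce^{n/2}$, and
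\eqref{left2} follows from \eqref{left1}.
\end{proof}

\subsection{Small jumps and the maximum of the density}

Fix $s\in[\rho,r]$ and let $a=s\vee R_0$. By \eqref{scales}, $a\le Cs$. Write
$$
S_t-tb(t)=U+W,
$$
where $W$ is the sum of the jumps larger than $a$ up to time $t$. Then $U$ and $W$ are
independent. The variable $W$ is compound Poisson, and on $(0,\infty)$ it has the density
\begin{equation}\label{CP}
k=e^{-tw(a)}\sum_{n\ge1}\frac{j^{*n}}{n!},\qquad\text{where }\
j=t\nu\1_{(a,\infty)},\quad \|j\|_1=tw(a)\le2e .
\end{equation}

\begin{lemma}\label{l:q}
The variable $U$ has a continuous density $q$. For $0\le\lambda\le1/s$ and $z\in\R$,
$$
q(z)\le Cr^{-1}\exp\big(-\lambda z+\lambda^2tV(s)\big).
$$
\end{lemma}

\begin{proof}
The law $e^{\lambda z}\P(U\in dz)/\E e^{\lambda U}$ is infinitely divisible. Its L\'evy density
$te^{\lambda u}\nu(u)\1_{(0,a]}(u)$ is at least $t\nu(u)$ on $(0,\rho]$. By Lemmas
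\ref{l:fourier} and \ref{l:V}(1), the modulus of its characteristic function is at most
$$
e^{-\Psi_\rho(\xi)}\le e^{2tw(\rho)-\Psi_r(\xi)}\le C\big(1\wedge(r|\xi|)^{-3}\big).
$$
By Fourier inversion, $q$ exists, is continuous, and satisfies
$q(z)\le Cr^{-1}e^{-\lambda z}\E e^{\lambda U}$.

For $0<u\le s$ we have $\lambda u\le1$, and so
$$
e^{\lambda u}-1-\lambda ue^{-u/r}\le\tfrac34\lambda^2u^2+\lambda u^2/r\le(\lambda^2+r^{-2})u^2 .
$$
Since $b(t)=\int_0^\infty ue^{-u/r}\nu(u)\,du$, it follows that
$$
\log\E e^{\lambda U}=t\int_0^a(e^{\lambda u}-1)\nu(u)\,du-\lambda tb(t)
\le(\lambda^2+r^{-2})tV(s)+e^{\lambda a}tw(s).
$$
It remains to note that $tV(s)\le4r^2$, $\lambda a\le C$ and $tw(s)\le2e$.
\end{proof}

The case $\lambda=0$ shows that $q\le C/r$. Hence $y\mapsto\E q(y-W)$ is continuous, and
\begin{equation}\label{sup}
p(t,tb(t)+y)=\E q(y-W)\le C/r\qquad\text{for all }y\in\R .
\end{equation}

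\subsection{Estimates on the right tail}

\begin{prop}\label{p:right}
Let $y\in Y$. For all $s\in[\rho,r]$ and $0\le\lambda\le1/s$,
\begin{equation}\label{upper}
p(t,tb(t)+y)\le Ct\nu(y)+Cr^{-1}\exp\big(-\tfrac12\lambda y+4\lambda^2ts^2H(1/s)\big).
\end{equation}
Moreover,
\begin{equation}\label{jumplow}
p(t,tb(t)+y)\ge c\big(r^{-1}\wedge t\nu(y)\big).
\end{equation}
\end{prop}

\begin{proof}
Splitting the expectation in \eqref{sup} according to whether $W\le y/2$, we get
$$
p(t,tb(t)+y)\le\sup_{z\ge y/2}q(z)+\sup_{z\ge y/2}k(z).
$$
Lemma \ref{l:q} and \eqref{Hh} bound the first supremum by the last term of \eqref{upper}.
If $n$ jumps add up to $z\ge y/2$, then one of them is at least $y/(2n)$. So, by
Lemma \ref{l:nu}(1),
$$
j^{*n}(z)\le n\|j\|_1^{n-1}\sup_{u\ge y/(2n)}j(u)\le Cn(2e)^{n-1}(1+2n)^\gamma\,t\nu(y).
$$
Summing in \eqref{CP} gives $k(z)\le Ct\nu(y)$, which proves \eqref{upper}.

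For \eqref{jumplow} take $s=r$, so that $r\le a\le Cr$ and $th(a)\le4$. Then
$\operatorname{Var}U=tV(a)\le Cr^2$ and
$$
|\E U|\le t\int_0^au(1-e^{-u/r})\nu(u)\,du+t\int_a^\infty ue^{-u/r}\nu(u)\,du
\le\frac{tV(a)}r+rtw(a)\le Cr .
$$
By Chebyshev's inequality, there is a constant $M$ such that $y\ge Mr$ implies both $y/2>a$ and
$\P(|U|\le y/2)\ge1/2$. For such $y$, the term $n=1$ of \eqref{CP} and Lemma \ref{l:nu}(1) give
$$
p(t,tb(t)+y)\ge e^{-2e}\int_{y/2}^{3y/2}q(y-u)\,t\nu(u)\,du\ge ct\nu(y).
$$
For $y<Mr$, \eqref{jumplow} follows from \eqref{gausslow}.
\end{proof}

\subsection{Proofs of Theorems \ref{t:small} and \ref{t:large} and Corollaries \ref{c:global} and \ref{c:gauss}}

\begin{proof}[Proof of Theorems \ref{t:small} and \ref{t:large} and Corollary \ref{c:global}]
Corollary \ref{c:left} gives \eqref{left1} and \eqref{left2}. Indeed, $1/\sigma\in\Lambda$ always
holds in settings {\bf (S)} and {\bf (G)}. In setting {\bf (L)}, $x\ge tb(T)$ implies
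$1/\sigma\ge r_T>\delta$.

To prove \eqref{pure}, let $y\in Y$ and $y>D(t)$. Then $y\ge r$ and $y\ge t\rho H(1/\rho)$. With
$s=\rho$ and $\lambda=1/(16\rho)$, the exponent in \eqref{upper} is therefore at most
$-y/(64\rho)$. Now \eqref{pure} follows from \eqref{upper}, \eqref{jumplow} and Lemma \ref{l:nu}(3).

It remains to prove \eqref{right} for $y\in[0,R_0]\cup Y$. Write $\theta=\theta(t,y/(8e^2))$.
There are three cases.

\smallskip
\noindent(i) Suppose that $y<8e^2r$ or $y<R_0$. Then $\theta=r$ or $y\le C\rho$, respectively,
so $y/r\le y/\theta\le C$. By \eqref{gausslow} and \eqref{sup}, all three members of
\eqref{right} are comparable to $1/r$.

\smallskip
\noindent(ii) Suppose that $y\in Y$ and $8e^2r\le y\le8e^2D(t)$. Then $y=8e^2t\theta H(1/\theta)$.
With $s=\theta$ and $\lambda=1/\theta$, the exponent in \eqref{upper} equals
$$
-\frac{y}{2\theta}+\frac{y}{2e^2\theta}\le-\frac y{8\theta}.
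$$
Together with \eqref{sup}, this gives the upper bound. By the monotonicity in \eqref{Hh},
$y\theta=8e^2t\theta^2H(1/\theta)\le8e^2r^2$. Equivalently,
\begin{equation}\label{compare}
y^2/r^2\le8e^2\,y/\theta .
\end{equation}
So the lower bound follows by adding \eqref{gausslow} and \eqref{jumplow}.

\smallskip
\noindent(iii) Suppose that $y\in Y$ and $y>8e^2D(t)$. Then $\theta=\rho$. We may take $C\ge1$ in
the exponent on the left of \eqref{right}. By \eqref{pure} and Lemma \ref{l:nu}(3), all three
members of \eqref{right} are then comparable to $t\nu(y)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:gauss}]
In case (i) above, all three members are comparable to $1/r$. In cases (ii) and (iii), the lower
bound follows by adding \eqref{gausslow} and \eqref{jumplow}. The upper bound follows from
\eqref{right} and \eqref{compare} in case (ii), and from \eqref{pure} and \eqref{sup} in case (iii).
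\end{proof}

\section{An example}\label{s:ex}

We return to the range left out of \eqref{pure} in Theorem \ref{t:large}. Suppose that $t\ge T$
and $D(t)<y<R_2$. Then $r_T\le r<R_2$, so $r\asymp1$ and $t=1/H(1/r)\asymp1$. By \eqref{gausslow}
and \eqref{sup}, $p(t,tb(t)+y)\asymp1$. Consequently, \eqref{pure} holds in this range if and only
if $\nu$ is bounded above and away from zero on the set of such $y$. This is so, for instance,
when $\nu$ is monotone, or is positive and continuous.

It does not follow from {\bf (E)} and {\bf (L)}, which give no pointwise control of $\nu$ between
$R_3$ and $R_2$. Take
$$
\nu(s)=s^{-3/2}\,\1_{(0,1)\cup(2,\infty)}(s).
$$
Then {\bf (E)} holds with $T_0=0$, and {\bf (L)} holds with $R_3=1$ and $R_2=3$. From
$H(\lambda)\le\phi(\lambda)\le2\sqrt{\pi\lambda}$ we get $r\le4\pi t^2$ and
$D(t)\le2t\sqrt{\pi r}\le4\pi t^2$. For $t=T=1/4$ and $y=3/2$, we thus have $y>D(t)$ and
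$t\nu(y)=0$. However, $p(t,tb(t)+y)>0$ by \eqref{gausslow}. Hence the requirement $y\ge R_2$ in
Theorem \ref{t:large} cannot be omitted in general.

\begin{thebibliography}{99}

\bibitem{AB} R. Arratia and P. Baxendale,
Bounded size bias coupling: a Gamma function bound, and universal Dickman-function behavior.
arXiv:1306.0157.

\bibitem{AGK} R. Arratia, L. Goldstein and F. Kochman,
Size bias for one and all. arXiv:1308.2729.

\bibitem{BKKL} J. Bae, J. Kang, P. Kim and J. Lee,
Heat kernel estimates for symmetric jump processes with mixed polynomial growths.
\emph{Ann. Probab.} 47 (2019), 2830--2868.

\bibitem{BBY} Q. Berger, M. Birkner and L. Yuan,
Collective vs.\ individual behaviour for sums of i.i.d.\ random variables: appearance of the
one-big-jump phenomenon. arXiv:2303.12505.

\bibitem{CKKW} Z.-Q. Chen, P. Kim, T. Kumagai and J. Wang,
Time fractional Poisson equations: representations and estimates.
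\emph{J. Funct. Anal.} 278 (2020), 108311.

\bibitem{CK} S. Cho and P. Kim,
Estimates on transition densities of subordinators with jumping density decaying in mixed
polynomial orders. arXiv:1912.10565. Statements and numbering are quoted from the arXiv text.

\bibitem{GLT} T. Grzywny, \L. Le\.zaj and B. Trojan,
Transition densities of subordinators of positive order. arXiv:1812.06793.

\bibitem{JP} N. C. Jain and W. E. Pruitt,
Lower tail probability estimates for subordinators and nondecreasing random walks.
\emph{Ann. Probab.} 15 (1987), 75--101.

\bibitem{KS} K. Kaleta and P. Sztonyk,
Estimates of transition densities and their derivatives for jump L\'evy processes.
\emph{J. Math. Anal. Appl.} 431 (2015), 260--282.

\bibitem{Le} \L. Le\.zaj,
Transition densities of spectrally positive L\'evy processes. arXiv:2006.16398.

\bibitem{Na} S. V. Nagaev,
Large deviations of sums of independent random variables.
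\emph{Ann. Probab.} 7 (1979), 745--789.

\bibitem{Pr} W. E. Pruitt,
The growth of random walks and L\'evy processes.
\emph{Ann. Probab.} 9 (1981), 948--956.

\bibitem{St} F. W. Steutel,
\emph{Preservation of Infinite Divisibility under Mixing and Related Topics}.
Mathematical Centre Tracts 33, Mathematisch Centrum, Amsterdam, 1970.

\end{thebibliography}

\end{document}
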